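\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\diag}{\mathrm{diag}}
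\newcommand{\st}{\mathrm{st}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\ur}{\mathrm{ur}}
\renewcommand{\det}{\mathrm{det}}
\numberwithin{equation}{section}

\title[The tame local main conjecture]{The tame local main conjecture\\ via Stickelberger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a tamely ramified Galois extension of $p$-adic fields. Nickel proved an equivariant Iwasawa main conjecture for the unramified $\Z_p$-extension of $L$ by descending to the finite layers and applying two theorems of Taylor. We give a direct proof which uses neither of them. It reduces the conjecture to an equality of $p$-adic valuations, and this equality comes down to Stickelberger's theorem on Gauss sums over finite fields. We also prove the conjecture over the maximal order for arbitrary $L/K$.
\end{abstract}

\maketitle

\section{Introduction}

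The Galois module theory of tamely ramified extensions of number fields rests on two local results of different depth. The first is due to Fr\"ohlich and says that a tame Galois Gauss sum has the same valuation as the corresponding norm resolvent \cite[Chapter III]{Fr}. It goes back to Stickelberger's theorem and is enough if one works over a maximal order. The second is due to Taylor \cite{Tay} and says that the quotient of the two, suitably adjusted, is the determinant of a unit in an integral group ring (see \cite[Theorem 31]{Fr}). Combined with his fixed point theorem for group determinants \cite[Theorem 10A]{Fr}, it led to the proof of Fr\"ohlich's conjecture. Taylor's two theorems are also behind the tame cases of the epsilon constant conjectures treated by Bley and Burns \cite{BB}, Breuning \cite{Br}, and Izychev and Venjakob \cite{IV}.

Nickel \cite{Ni} has proposed an Iwasawa-theoretic version of Breuning's conjecture. Consider a finite Galois extension $L/K$ of $p$-adic fields, the unramified $\Z_p$-extension $L_\infty$ of $L$, and the group $\cG = \Gal(L_\infty/K)$. His main conjecture asks for an element $\zeta \in K_1(\cQ^c(\cG))$ with
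\[
 \partial(\zeta) = -C_{L_\infty/K} - U'_{L_\infty/K} + M_{L_\infty/K}
 \qquad\text{and}\qquad \Det(\zeta) = \tau_{L_\infty/K}.
\]
The three summands are a cohomological term, an unramified term and a correction term, and $\tau_{L_\infty/K}$ interpolates Galois Gauss sums. All of these are recalled below. The main theorem of \cite{Ni} is that the conjecture holds whenever $L/K$ is at most tamely ramified \cite[Theorem 6.3]{Ni}. From this Nickel deduces the conjecture over the maximal order for every $L/K$ \cite[Theorem 6.5]{Ni}.

His proof of the tame case writes $K_1(\Z_p\llbracket\cG\rrbracket)$ as the limit of the groups $K_1(\Z_p[G_n])$ for the finite quotients $G_n$ of $\cG$, by a result of Fukaya and Kato. At each finite level it then quotes the main step of Breuning's work, and with it both of Taylor's theorems. For large $n$ the order of $G_n$ is divisible by $p$, so that valuations alone cannot give this step.

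In this article we prove both results in full (Theorems \ref{thm:tame} and \ref{thm:max}) without this descent. In the tame case $\cG$, unlike its finite quotients, has no element of order $p$. As a consequence, a function on characters which is interpolated by invertible bounded power series is the determinant of a unit of $\Z_p\llbracket\cG\rrbracket$ as soon as its values are Galois equivariant $p$-adic units. So Fr\"ohlich's equality of valuations is all that is needed, and we prove it below, Stickelberger's theorem included. The finite level statement which is the input in \cite{Ni} now comes out as a consequence (Remark \ref{rem:finite}).

We take only definitions from \cite{Ni}. Apart from basic $K$-theory, the proof of the tame case assumes local class field theory and Galois cohomology, Noether's theorem on normal integral bases, and the three formal properties \eqref{eqn:twist}--\eqref{eqn:dual} of Galois Gauss sums.

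Our contribution is the route; the individual steps have precedents. That $\Z_p\llbracket\cG\rrbracket$ is a maximal order in the tame case is noted in \cite[Remark 6.2]{Ni}, but is not used in the proof given there. For totally real fields, Johnston and Nickel \cite{JN} exploit maximality in the same way as we do, building on Ritter and Weiss \cite{RW}, and Proposition \ref{prop:units} is an explicit special case of what their structure theory gives. The proof of Proposition \ref{prop:resolvent} is a form of the Stickelberger factorization of tame resolvends, due to Fr\"ohlich and McCulloh (see \cite{AM}). The treatment of the Galois action, the computation of the Euler characteristic and the final reduction in \S\ref{sec:max} follow the ideas of \cite{Ni}, which in turn draw on \cite{BB, Br, RW}.

The algebraic criterion is proved in \S\ref{sec:alg}. Valuations of Gauss sums are computed in \S\ref{sec:gauss}, and those of resolvends in \S\ref{sec:terms}, where we also recall the terms of the conjecture. The tame case follows in \S\ref{sec:mc} and the result over the maximal order in \S\ref{sec:max}.

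\subsection*{Notation and conventions}
As in \cite{Ni}, the prime $p$ is odd. All $p$-adic fields lie in a fixed algebraic closure $\Q_p^c$, with ring of integers $\Z_p^c$ and valuation $v$ such that $v(p)=1$. For a $p$-adic field $E$ we write $G_E$, $\cO_E$, $\mathfrak p_E$ and $v_E$ for its absolute Galois group, ring of integers, maximal ideal and normalized valuation. We write $e_E$, $f_E$, $\mathfrak D_E$ and $d_E$ for its ramification index, residue degree, different and discriminant over $\Q_p$. The reciprocity map sends uniformizers to arithmetic Frobenius elements. Characters are $\Q_p^c$-valued and have open kernel. Tensor products are over $\Z_p$ unless indicated, and matrices act on row vectors from the right.

We keep $L/K$, $L_\infty$ and $\cG$ as above. Let $L_n$ be the $n$-th layer of $L_\infty/L$ and put $G_n = \Gal(L_n/K)$. Let $\Gamma_K$ be the Galois group of the unramified $\Z_p$-extension of $K$, with Frobenius $\phi_K$. The projection $\cG \to \Gamma_K$ is written $g \mapsto \overline g$, and $H$ is its finite kernel. Let $I \subseteq H$ be the inertia group, $\sigma\in\cG$ a Frobenius lift, $q = p^{f_K}$ and $d = [K:\Q_p]$. We fix a set $\Sigma \subset G_{\Q_p}$ of representatives for $G_{\Q_p}/G_K$ and a $\Z_p$-basis $w_1,\dots,w_d$ of $\cO_K$.

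\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Relative $K$-groups}
Let $\Lambda = \Lambda(\cG) = \Z_p\llbracket\cG\rrbracket$, let $\cQ = \cQ(\cG)$ be its total ring of fractions, and put $\cQ^c = \cQ^c(\cG) = \Q_p^c\otimes\cQ$. A ring homomorphism $R \to R'$ gives an exact sequence
\[
 K_1(R) \longrightarrow K_1(R') \stackrel{\partial}{\longrightarrow} K_0(R,R').
\]
The last group is generated by triples $[X,g,Y]$, where $X$ and $Y$ are finitely generated projective $R$-modules and $g$ is an isomorphism between their extensions to $R'$. For $A \in \GL_m(R')$ one has $\partial(A) = [R^m,A,R^m]$.

Let $P^\bullet$ be a bounded complex of finitely generated projective $\Lambda$-modules, and let $t$ be an isomorphism from the odd to the even cohomology of $\cQ^c\otimes_\Lambda P^\bullet$. After splitting the latter complex, $t$ gives an isomorphism $\phi_t$ from its odd to its even part. The refined Euler characteristic is
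\[
 \chi_\Lambda(P^\bullet,t) = [P^{odd},\phi_t,P^{ev}] \in K_0(\Lambda,\cQ^c),
\]
and it extends to perfect complexes \cite{Bu}. If a perfect complex $D$ becomes acyclic over $\cQ$, the same recipe gives a class $[D] \in K_0(\Lambda,\cQ)$ which is additive in exact triangles. We use the same symbol for its image in $K_0(\Lambda,\cQ^c)$. Modules are placed in degree $0$, so that $[\Lambda/\Lambda x] = \partial(x)$ for $x \in \Lambda\cap\cQ^\times$.

\subsection{Determinants}
Let $R_p(\cG)$ be the group of virtual characters of $\cG$, and put
\[
 \Lambda^c(\Gamma_K) = \Z_p^c\otimes\Lambda(\Gamma_K), \qquad \cB = \Q_p^c\otimes\Lambda(\Gamma_K).
\]
We view elements of $\cB$ as power series in $\phi_K-1$ and write $\aug$ for the constant term. A linear character $\rho$ of $\Gamma_K$ is said to be of type $W$. It defines an automorphism $\rho^\sharp$ of $\cQ^c(\Gamma_K)$ by $\gamma\mapsto\rho(\gamma)\gamma$. The group $G_{\Q_p}$ acts on homomorphisms $f \colon R_p(\cG)\to\cQ^c(\Gamma_K)^\times$ by
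\[
 (\omega\cdot f)(\chi) = \omega\big(f(\omega^{-1}\circ\chi)\big).
\]
We write $\Hom^W$ for those $f$ with $f(\chi\otimes\rho) = \rho^\sharp(f(\chi))$ for all $\chi$ and all $\rho$ of type $W$, and $\Hom^\ast$ for the $G_{\Q_p}$-invariants in $\Hom^W$.

Let $\pi_\chi$ be a matrix representation on a space $V_\chi$ with character $\chi$. If $\chi$ factors through $G_n$ and $X$ is a square matrix over $\Q_p^c[G_n]$, put $\det_\chi(X) = \det(\pi_\chi(X))$. The rule $\Phi_\chi(g) = \pi_\chi(g)\overline g$ extends to a ring homomorphism from $\cQ^c$ to the matrices over $\cQ^c(\Gamma_K)$, and we put
\[
 \Det(x)(\chi) = \det(\Phi_\chi(x)), \qquad x\in K_1(\cQ^c).
\]
This is the map of Ritter and Weiss \cite[\S 3]{RW}, who take the determinant of right multiplication on $\Hom_H(V_\chi,\cQ^c)$. Indeed, the maps $w\mapsto\sum_{h\in H}\ell(h^{-1}w)h$, for the coordinate functions $\ell$ on $V_\chi$, form a basis in which $g$ acts by $\Phi_\chi(g)$.

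The formula shows that $\Det(x)$ lies in $\Hom^W$, and in $\Hom^\ast$ if $x \in K_1(\cQ)$. Its values lie in $\Lambda^c(\Gamma_K)^\times$ if $x\in K_1(\Z_p^c\otimes\Lambda)$. They lie in $\cB^\times$ if $x \in K_1(\Q_p^c\otimes\Lambda)$, and then
\begin{equation}\label{eqn:aug}
 \aug(\Det(x)(\chi)) = \det_\chi(x_n),
\end{equation}
where $x_n$ is the image of $x$ at any level through which $\chi$ factors.

\begin{lemma}\label{lem:constant}
Let $f\in\Hom^W(R_p(\cG),\cB^\times)$ and put $f_0 = \aug\circ f$.
\begin{enumerate}
\item If $f_0$ is $G_{\Q_p}$-invariant, then so is $f$.
\item If $v(f_0(\chi)) = 0$, then $f(\chi)\in\Lambda^c(\Gamma_K)^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weierstrass preparation, a non-zero element of $\cB$ has finitely many zeros in the open unit disc, and $\cB^\times = (\Q_p^c)^\times\Lambda^c(\Gamma_K)^\times$. The second fact gives (2). The value of $f(\chi)$ at $\rho(\phi_K)-1$ is $f_0(\chi\otimes\rho)$, so the first fact shows that an element of $\Hom^W(R_p(\cG),\cB^\times)$ is determined by its constant terms. Applying this to $f$ and $\omega\cdot f$ gives (1).
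\end{proof}

\subsection{Tame Galois groups}\label{subsec:tame-groups}
Suppose that $L/K$ is tame. Then $I$ is cyclic of order prime to $p$, and $\cG/I$ is procyclic with maximal pro-$p$ quotient $\Gamma_K$. Hence $p\nmid|H|$.

Let $\chi$ be an irreducible character of $\cG$, let $\eta$ be a constituent of $\chi|_I$, and let $\cU\supseteq I$ be the stabilizer of $\eta$. Then $\cU$ is open and normal, and $\cU/\ker\eta$ is abelian because it is procyclic modulo a central subgroup. By Clifford theory
\begin{equation}\label{eqn:monomial}
 \chi = \ind_{\cU}^{\cG}\lambda
\end{equation}
for a linear character $\lambda$ of $\cU$, and $\chi|_{\cU}$ is the sum of the distinct $\cG$-conjugates of $\lambda$.

\begin{prop}\label{prop:units}
If $L/K$ is tame, then every $f\in\Hom^\ast(R_p(\cG),\Lambda^c(\Gamma_K)^\times)$ is of the form $\Det(x)$ with $x\in\Lambda^\times$.
\end{prop}

\begin{proof}
Call two irreducible characters equivalent if they differ by Galois conjugation and a twist of type $W$. An element of $\Hom^\ast$ is determined by its values on one character from each class. In \eqref{eqn:monomial} the $p$-primary part of $\lambda$ is trivial on $\cU\cap H$, so it extends to a character of type $W$. Each class therefore contains a $\chi$ for which $\lambda$ has order prime to $p$. Linear characters of $\cU$ of order prime to $p$ are determined by their restrictions to $\cU\cap H$, so there are only finitely many classes. It thus suffices to find, for such a $\chi$, a unit $x$ with $\Det(x)(\chi) = f(\chi)$ and $\Det(x)(\chi')=1$ for all irreducible $\chi'$ not equivalent to $\chi$.

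The ring $\cO = \Z_p[\lambda]$ is unramified over $\Z_p$. Let $\varepsilon\in\Z_p[\cU\cap H]$ be the sum of the idempotents of the Galois conjugates of $\lambda|_{\cU\cap H}$. It is central in $\Lambda(\cU)$, and $g\mapsto\lambda(g)\overline g$ induces an isomorphism
\[
 \Lambda(\cU)\varepsilon \simeq S := \cO\llbracket\overline{\cU}\rrbracket.
\]
Given $s\in S^\times$, use this to form the unit $x = s+(1-\varepsilon)$ of $\Lambda(\cU)\subseteq\Lambda$. If $\chi'$ is irreducible and $\varepsilon V_{\chi'}\neq0$, then $\chi'|_\cU$ contains a twist of a Galois conjugate of $\lambda$ by a character of type $W$, so $\chi'$ is equivalent to $\chi$. For all other $\chi'$ we have $\Det(x)(\chi')=1$.

In a suitable basis $\Phi_\chi(x)$ is diagonal, with one entry for each $\cG$-conjugate of $\lambda$. The entry is $\omega(s)$ if this conjugate has the form $\omega\circ\lambda$, and is $1$ otherwise. Hence
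\[
 \Det(x)(\chi) = \prod_{\omega\in\Delta}\omega(s),
\]
where $\Delta$ is the stabilizer of $\chi$ in $\Gal(\Q_p(\lambda)/\Q_p)$. On the other hand, $f(\chi)$ is fixed by the stabilizer of $\chi$ in $G_{\Q_p}$. It is also fixed by $\rho^\sharp$ whenever $\rho$ is trivial on $\overline{\cU}$, since then $\chi\otimes\rho=\chi$. So $f(\chi)$ is a unit of $\cO^\Delta\llbracket\overline{\cU}\rrbracket = S^\Delta$. Finally, the norm $S^\times\to(S^\Delta)^\times$ is surjective. To see this, filter both complete local rings by the powers of their maximal ideals. As $\cO/\cO^\Delta$ is unramified, the induced maps on graded pieces are the norm and direct sums of the trace of an extension of finite fields, and these are surjective.
\end{proof}

\section{Galois Gauss sums}\label{sec:gauss}

\subsection{Formal properties}
Fix an isomorphism $\C\simeq\C_p$ and use it to regard Galois Gauss sums as elements of $\Q_p^c$. Let $E$ be a $p$-adic field with standard additive character $\psi_E$. A linear character $\lambda$ of $G_E$ is also a character of $E^\times$, and
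\[
 \tau_E(\lambda) = \sum_{u}\lambda(u/c)\psi_E(u/c).
\]
Here $u$ runs over the units modulo the conductor $\mathfrak f(\lambda)$, and $c$ is any generator of $\mathfrak f(\lambda)\mathfrak D_E$. The function $\tau_E$ extends to a homomorphism on virtual characters which is inductive in degree $0$ \cite[Chapter II, \S4]{Ma}. For a character $\chi$ of $G_E$ we put
\begin{equation}\label{eqn:tau0}
 \tau_0(\chi) = \tau_{\Q_p}(\ind_E^{\Q_p}\chi) = \tau_E(\chi)\,\tau_{\Q_p}(\ind_E^{\Q_p}1)^{\chi(1)}.
\end{equation}
By definition $\tau_0$ is invariant under induction.

For $\omega\in G_{\Q_p}$ and $\chi\in R_p(\cG)$ let $\delta_\omega(\chi)$ be the determinant of $\omega$ on $\ind_K^{\Q_p}\chi$. In the abelianization of $G_{\Q_p}$ write $\omega = \omega^{\ur}\omega^{\ram}$, where $\omega^\ur$ fixes the $p$-power roots of unity and $\omega^\ram$ fixes the maximal unramified extension. Put $c(\chi) = v_K(\mathfrak f(\chi)\mathfrak D_K^{\chi(1)})$. The following identities are standard and hold for any ramification:
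\begin{align}
 \tau_0(\chi\otimes\rho) &= \rho(\phi_K)^{-c(\chi)}\tau_0(\chi) && (\chi \in R_p(\cG),\ \rho\text{ of type }W), \label{eqn:twist}\\
 \omega\cdot\tau_0 &= \tau_0\,\delta_{\omega^\ram} && (\omega\in G_{\Q_p}), \label{eqn:galois-tau}\\
 \tau_E(\chi)\tau_E(\check\chi) &= \pm|\cO_E/\mathfrak f(\chi)| && (\chi \text{ a character of } G_E). \label{eqn:dual}
\end{align}
Here $\check\chi$ is the contragredient. See \cite[(3.4.6)]{Ta} for the first identity and \cite[Chapter II, Theorem 5.1 and \S4]{Ma} for the other two. The analytic side of the main conjecture is
\[
 \tau_{L_\infty/K}\colon\chi\longmapsto\phi_K^{-c(\chi)}\tau_0(\chi).
\]
It lies in $\Hom^W(R_p(\cG),\cB^\times)$ by \eqref{eqn:twist}.

\subsection{Valuations of tame Gauss sums}
For $r\in\Z_{(p)}$ choose $z\in\Q_p^c$ with $v_K(z)=r$. For $g$ in the inertia group of $G_K$ let $\eta_r(g)$ be the root of unity of order prime to $p$ which is congruent to $g(z)/z$. This does not depend on $z$, and $r\mapsto\eta_r$ identifies $\Z_{(p)}/\Z$ with the character group of tame inertia. Let $\{r\}$ be the fractional part of $r$. If a character $\chi$ restricts to $\sum_i\eta_{r_i}$ on inertia, put $\langle\chi\rangle = \sum_i\{r_i\}$. For a tame character $\chi$ of $G_K$ define
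\[
 \st(\chi) = \frac{\chi(1)}{2}\,v(d_K) + \frac1{e_K}\sum_{\iota\in\Sigma}\langle\iota^{-1}\circ\chi\rangle.
\]

The next lemma is Stickelberger's theorem. We include a classical proof.

\begin{lemma}\label{lem:stickelberger}
Let $E/K$ be finite and unramified, and let $\lambda$ be a tame linear character of $G_E$ with $\langle\lambda\rangle=r$. Then $v(\tau_E(\lambda)) = \sum_{j=0}^{f_E-1}\{p^jr\}$.
\end{lemma}

\begin{proof}
If $r=0$, then $\tau_E(\lambda)$ is a root of unity. Assume $r\ne0$, put $Q=p^{f_E}$, and for $k\in\Z$ let $S(k) = \sum_{j=0}^{f_E-1}\{p^jk/(Q-1)\}$. The function $S$ is subadditive, has period $Q-1$, and takes the value $1/(p-1)$ at powers of $p$.

We have $r=k/(Q-1)$ for an integer $k$. Under the reciprocity map, $u\in\mu_{Q-1}\subset E$ multiplies the $(Q-1)$-th roots of a uniformizer by $u^{-1}$ (see \cite[\S3.4]{Se}), so $\lambda(u)=u^{-k}$. Let $\zeta_p$ be a primitive $p$-th root of unity and put $T(u)=\sum_{j=0}^{f_E-1}u^{p^j}\in\Z_p$. We may choose $c$ such that $\psi_E(u/c)=\zeta_p^{T(u)}$ for $u \in \mu_{Q-1}$. Then
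\[
 \lambda(c)\,\tau_E(\lambda) = \sum_{u\in\mu_{Q-1}}u^{-k}\zeta_p^{T(u)}
 = \sum_{l\ge0}(\zeta_p-1)^l\sum_{u\in\mu_{Q-1}}u^{-k}\binom{T(u)}{l}.
\]
The inner sum is integral. As $\binom{T(u)}{l}$ is a polynomial of degree $l$ in the $u^{p^j}$, the inner sum vanishes unless $k$ is congruent modulo $Q-1$ to a sum of at most $l$ powers of $p$. In that case $S(k)\le l/(p-1) = v((\zeta_p-1)^l)$. Hence $v(\tau_E(\lambda))\ge S(k)$, and likewise $v(\tau_E(\lambda^{-1}))\ge S(-k)$. Both are equalities, because the left hand sides add up to $f_E$ by \eqref{eqn:dual}, and $S(k)+S(-k)=f_E$.
\end{proof}

\begin{prop}\label{prop:gauss}
If $L/K$ is tame, then $v(\tau_0(\chi)) = \st(\chi)$ for all $\chi\in R_p(\cG)$.
\end{prop}

\begin{proof}
Both sides are additive, so let $\chi$ be as in \eqref{eqn:monomial}. The fixed field $E$ of $\cU$ is unramified over $K$ of degree $m=\chi(1)$. The character $\ind_E^{\Q_p}1$ is self-dual with conductor $d_E$, so by \eqref{eqn:dual} its Gauss sum has valuation $v(d_E)/2 = m\,v(d_K)/2$. With $r=\langle\lambda\rangle$, equation \eqref{eqn:tau0} and Lemma \ref{lem:stickelberger} give
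\[
 v(\tau_0(\chi)) = v(\tau_0(\lambda)) = \frac m2\,v(d_K)+\sum_{j=0}^{f_E-1}\{p^jr\}.
\]
Frobenius acts on $I$ as the $q$-th power, so $\chi|_I = \sum_{i=0}^{m-1}\eta_{q^ir}$. Each $\iota^{-1}$ acts on the roots of unity of order dividing $p^{f_E}-1$ as the $p^{j(\iota)}$-th power for some integer $j(\iota)$. As $\iota$ runs over $\Sigma$, the class of $j(\iota)$ modulo $f_K$ takes each value $e_K$ times. So the integers $j(\iota)+if_K$ cover $\Z/f_E\Z$ exactly $e_K$ times, and $\sum_\iota\langle\iota^{-1}\circ\chi\rangle = e_K\sum_{j=0}^{f_E-1}\{p^jr\}$.
\end{proof}

\section{The arithmetic terms}\label{sec:terms}

Unless stated otherwise, $L/K$ is arbitrary in this section. We put $\cP_m = \varprojlim_n\mathfrak p_{L_n}^m$ for $m\ge0$ and $U^m=\varprojlim_n(1+\mathfrak p_{L_n}^m)$ for $m\geq1$, with respect to traces and norms.

\subsection{Resolvends}\label{subsec:resolvends}
Let $H_{L_n}$ be the free $\Z_p$-module on the embeddings $L_n\to\Q_p^c$. The set $\Sigma$ gives a $\Z_p[G_n]$-basis of $H_{L_n}$ and a $\Lambda$-basis of $H_{L_\infty}=\varprojlim_n H_{L_n}$. The $G_n$-equivariant map $\br\colon\cO_{L_n}\to\Z_p^c\otimes H_{L_n}$ which sends $x$ to the tuple of its images under all embeddings has coordinates
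\[
 \br_\iota(x) = \sum_{g\in G_n}\iota(gx)\,g^{-1}\in\Z_p^c[G_n], \qquad \iota\in\Sigma.
\]
These are compatible with traces and the projections $G_{n+1}\to G_n$.

In \cite[\S4.5]{Ni} they are normalized as follows. Write $\cG=H\rtimes\Gamma$ and $L'=L_\infty^\Gamma$. After replacing $L$ by a layer we have $L'\subseteq L$; put $\Gamma_n=\Gal(L_n/L')$. Choose $b=(b_n)\in\cP_0$ such that each $b_n$ lies in the unramified $\Z_p$-extension of $\Q_p$ and $\Tr_{L_n/L'}(b_n)$ is a unit. This is possible as unramified traces are surjective on integers. Put
\[
 \nu_{\iota,n} = \sum_{\gamma\in\Gamma_n}\iota(\gamma b_n)\,\gamma^{-1}, \qquad
 \alpha_\iota(x) = \br_\iota(x)\,\nu_{\iota,n}^{-1}.
\]
Note that $\nu_{\iota,n}$ is a unit of the local ring $\Z_p^c[\Gamma_n]$, since its augmentation is a unit. For $\gamma \in \Gamma$, applying $\iota\gamma\iota^{-1}$ to the coefficients multiplies both $\br_\iota(x)$ and $\nu_{\iota,n}$ on the right by $\gamma$. So $\alpha_\iota(x)$ has coefficients in $\iota(\cO_{L'})$, independently of $n$, and in the limit the $\alpha_\iota$ define a map
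\[
 \alpha_\infty\colon\Q_p^c\otimes\cP_0\longrightarrow\Q_p^c\otimes H_{L_\infty}.
\]
It is an isomorphism. Indeed, the $\Z_p^c$-linear extension of $\br$ is injective, and the trace-dual basis shows that its cokernel is killed by any power $p^N$ in $\mathfrak D_{L_n}=\mathfrak D_L\cO_{L_n}$. The same then holds for $(\alpha_\iota)_\iota$ over the integers of a $p$-adic field containing all $\iota(L')$. As $N$ can be chosen independently of $n$, it holds in the limit. This also shows that $\cP_0$ is finitely generated over $\Lambda$.

By a \emph{lattice} we mean a free $\Lambda$-submodule $\cL$ of $\cP_0$ such that $\cP_0/\cL$ is killed by a power of $p$. For a basis $a_1,\dots,a_d$ of $\cL$, with $a_k=(a_{k,n})_n$, we form the matrices
\[
 A_\cL = (\alpha_\iota(a_k))_{k,\iota}\in\GL_d(\Q_p^c\otimes\Lambda), \qquad
 B_n = (\br_\iota(a_{k,n}))_{k,\iota},
\]
and we put $\cN_\cL(\chi)=\det_\chi(B_n)$ for large $n$. The valuation of $\cN_\cL(\chi)$ does not depend on the bases of $\cL$ and $H_{L_\infty}$.

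Let $\omega\in G_{\Q_p}$ and write $\omega\iota=\iota'g_\iota$ with $\iota'\in\Sigma$ and $g_\iota\in G_K$. Then $\omega(\br_\iota(x))=\br_{\iota'}(x)g_\iota$. Thus $\omega(B_n)=B_n\Pi$, where $\Pi$ is the monomial matrix with $g_\iota$ in position $(\iota',\iota)$. Since $\pi_\chi(\Pi)$ is the matrix of $\omega$ on $\ind_K^{\Q_p}\chi$, we obtain
\begin{equation}\label{eqn:galois-N}
 \omega\cdot\cN_\cL = \cN_\cL\,\delta_\omega.
\end{equation}

\begin{prop}\label{prop:resolvent}
If $L/K$ is tame, then $\cP_0$ is free of rank one over $\cO_K\otimes\Lambda$, and $v(\cN_{\cP_0}(\chi))=\st(\chi)$ for all $\chi\in R_p(\cG)$.
\end{prop}

\begin{proof}
By Noether's theorem $\cO_{L_n}$ is free of rank one over $\cO_K[G_n]$. Its generators form a non-empty compact set, and the traces in the tower are surjective and so preserve generators. Hence there is a compatible system $a=(a_n)$ of generators, and $a$ freely generates $\cP_0$. For the $\Lambda$-basis $w_1a,\dots,w_da$ we have $B_n=(\iota(w_k))_{k,\iota}\cdot\diag(\br_\iota(a_n))$. The first factor contributes $\chi(1)v(d_K)/2$ to the valuation. Writing $\br_1(x)=\sum_g g(x)g^{-1}$, we have $\det_\chi(\br_\iota(a_n))=\iota(\det_{\iota^{-1}\circ\chi}(\br_1(a_n)))$. So it remains to show that
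\begin{equation}\label{eqn:one-resolvend}
 v\big(\det_\chi(\br_1(a_n))\big)=\langle\chi\rangle/e_K
\end{equation}
for every character $\chi$ of $G_n$.

Put $e=|I|$ and $F=L_n^I$. Choose a uniformizer $\pi$ of $L_n$ with $\pi^e\in F$, so that $\cO_{L_n}=\bigoplus_{i=0}^{e-1}\cO_F\pi^i$. The group $I$ acts on every $G_n$-conjugate of $\pi^i$ through $\eta_{i/e}$. Let $\varepsilon_i\in\Z_p^c[I]$ be the idempotent of this character. For $y\in\cO_F$ we find
\[
 \br_1(y\pi^i) = e\sum_{s}s(y)\,s(\pi)^i\,s^{-1}\varepsilon_i,
\]
where $s$ runs over representatives of $G_n/I$. As $F/K$ is unramified, the vectors $(s(y))_s$ span $(\Z_p^c)^{[F:K]}$. Hence the $\Z_p^c$-span of $\br_1(\cO_{L_n})$ is $\bigoplus_{i,s}\Z_p^c\,\pi^is^{-1}\varepsilon_i$. In other words,
\[
 \Z_p^c[G_n]\,\br_1(a_n) = \Z_p^c[G_n]\,\varpi, \qquad\text{where }\varpi=\sum_{i=0}^{e-1}\pi^i\varepsilon_i.
\]
Therefore $\det_\chi(\br_1(a_n))$ and $\det_\chi(\varpi)$ divide each other in $\Z_p^c$. Now $\varpi$ acts on the $\eta_{i/e}$-eigenspace of $V_\chi$ as the scalar $\pi^i$, which has valuation $(i/e)/e_K$. This proves \eqref{eqn:one-resolvend}.
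\end{proof}

\subsection{The cohomological term}
The complex
\[
 C^\bullet = R\Hom(R\Gamma(L_\infty,\Q_p/\Z_p),\Q_p/\Z_p)[-1]
\]
is perfect over $\Lambda$, by local duality and \cite[Proposition 1.6.5]{FK}. By local class field theory its only non-zero cohomology groups are $H^1=\Z_p$ and $H^0$, which is the limit of the $p$-completions of the $L_n^\times$. The norms multiply valuations by $p$, so $H^0=U^1$.

Since the tower is unramified, $1+x\mapsto x$ induces isomorphisms
\begin{equation}\label{eqn:graded}
 U^m/U^{m+1}\simeq\cP_m/\cP_{m+1}, \qquad m\ge1,
\end{equation}
and $\exp$ maps $p^2\cP_0=\cP_{2e_L}$ isomorphically onto $U^{2e_L}$. In particular, $\log$ identifies $\Q_p\otimes U^1$ with $\Q_p\otimes\cP_0$. The cohomological term is
\[
 C_{L_\infty/K} = \chi_\Lambda\big(C^\bullet\oplus H_{L_\infty}[-1],\,(\alpha_\infty\circ\log)^{-1}\big).
\]

For a lattice $\cL\subseteq p^2\cP_0$ let $D_\cL$ be the cone of the morphism $\cL\to C^\bullet$ which induces $\exp$ on $H^0$. Its cohomology is $U^1/\exp(\cL)$ in degree $0$ and $\Z_p$ in degree $1$.

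\begin{lemma}\label{lem:cone}
We have $C_{L_\infty/K} = [D_\cL]-\partial(A_\cL)$.
\end{lemma}

\begin{proof}
Represent $C^\bullet$ by a bounded complex $P^\bullet$ of finitely generated projectives, and lift $\exp$ to a map from $\cL$ to the cocycles in $P^0$. The cone is $P^\bullet$ with $\cL$ added in degree $-1$, so $[D_\cL]=[P^{odd}\oplus\cL,\psi,P^{ev}]$ for an isomorphism $\psi$ given by splittings of $\cQ\otimes_\Lambda P^\bullet$. Over $\cQ$ the lift splits off $H^0$ from the cocycles. With these same splittings, the definition gives $C_{L_\infty/K}=[P^{odd}\oplus H_{L_\infty},\psi\circ(1\oplus\alpha_\infty^{-1}),P^{ev}]$. The difference of the two classes is $[\cL,\alpha_\infty,H_{L_\infty}]=\partial(A_\cL)$.
\end{proof}

\subsection{The correction term and the unramified term}
With $e_I=|I|^{-1}\sum_{g\in I}g$, the correction term is
\[
 M_{L_\infty/K} = \partial(1-q^{-1}\sigma e_I)-\partial(1-\sigma^{-1}e_I)\in K_0(\Lambda,\cQ).
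\]

The unramified term of \cite[\S4.6]{Ni} has the form $U'_{L_\infty/K}=\partial(u')$ with $u'\in K_1(\Z_p^c\otimes\Lambda)$. It is defined so that $u'_n\prod_\iota\nu_{\iota,n}$ represents Breuning's unramified term at level $n$. This means that the function $u(\chi)=\det_\chi(u'_n\prod_\iota\nu_{\iota,n})$, for $n$ large, satisfies
\begin{equation}\label{eqn:galois-u}
 \omega\cdot u = u\,\delta_{\omega^\ur} \qquad (\omega\in G_{\Q_p}).
\end{equation}
We use nothing else about $u'$. Our theorems hold for every $u' \in K_1(\Z_p^c\otimes\Lambda)$ with this property.

\begin{remark}
The construction in \cite{Ni} uses the fixed point theorem, but such a $u'$ can also be written down. Let $\omega\in G_{\Q_p}$ be a Frobenius lift with $\omega^\ram=1$, and write $\omega\iota=\iota'g_\iota$ as before. Let $h_\iota\gamma_\iota\in H\rtimes\Gamma$ be the image of $g_\iota$, and let $h=\pm\prod_\iota h_\iota$, with the sign of the permutation $\iota\mapsto\iota'$. Let $\beta$ generate a normal integral basis of the unramified extension of $\Q_p$ of degree $2|H|$. Then $u'=\sum_{i=0}^{2|H|-1}\omega^i(\beta)h^{-i}$ is a unit, being the image of the resolvend of $\beta$. We have $\omega(u')=u'h$ and $\omega(\nu_{\iota,n})=\nu_{\iota',n}\gamma_\iota$, which gives \eqref{eqn:galois-u} for $\omega$. For elements of inertia \eqref{eqn:galois-u} is trivial, so it holds on all of $G_{\Q_p}$.
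\end{remark}

\begin{lemma}\label{lem:invariant}
For every lattice $\cL$ the homomorphism
\[
 f_\cL = \tau_{L_\infty/K}\cdot\Det(u')\cdot\Det(A_\cL)^{-1}
\]
lies in $\Hom^\ast(R_p(\cG),\cB^\times)$, and $v(\aug(f_\cL(\chi)))=v(\tau_0(\chi))-v(\cN_\cL(\chi))$.
\end{lemma}

\begin{proof}
All three factors lie in $\Hom^W(R_p(\cG),\cB^\times)$. The image of $A_\cL$ at level $n$ is $B_n\,\diag(\nu_{\iota,n})^{-1}$, so \eqref{eqn:aug} gives $\aug\circ f_\cL=\tau_0\,u/\cN_\cL$. This is $G_{\Q_p}$-invariant by \eqref{eqn:galois-tau}, \eqref{eqn:galois-u} and \eqref{eqn:galois-N}, and Lemma \ref{lem:constant}(1) applies. The last claim holds because the values of $u$ are units.
\end{proof}

\section{The main conjecture}\label{sec:mc}

\subsection{Statement}
The following is \cite[Conjecture 5.1]{Ni}.

\begin{conj}[Nickel]\label{conj}
There is an element $\zeta\in K_1(\cQ^c(\cG))$ with
\[
 \partial(\zeta) = -C_{L_\infty/K}-U'_{L_\infty/K}+M_{L_\infty/K}
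 \qquad\text{and}\qquad \Det(\zeta)=\tau_{L_\infty/K}.
\]
\end{conj}

\subsection{The tame case}

\begin{theorem}\label{thm:tame}
Conjecture \ref{conj} is true for every finite Galois extension $L/K$ of $p$-adic fields which is at most tamely ramified.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:resolvent}, $\cP_0$ is a lattice. Put $A=A_{\cP_0}$. We first show that
\begin{equation}\label{eqn:euler}
 M_{L_\infty/K}-C_{L_\infty/K}=\partial(A).
\end{equation}
Since $\Gamma$ has index prime to $p$ in $\cG$, the ring $\Lambda$ has finite global dimension, so all finitely generated $\Lambda$-modules are perfect. Take $\cL=p^2\cP_0$. Then $\partial(A_\cL)=\partial(A)+[\cP_0/\cL]$, and \eqref{eqn:graded} gives $[D_\cL]=[\cP_1/\cL]-[\Z_p]$. By Lemma \ref{lem:cone},
\[
 C_{L_\infty/K} = -\partial(A)-[\cP_0/\cP_1]-[\Z_p].
\]
Now $\Lambda e_I=\Lambda(\cG/I)$ is a direct factor of $\Lambda$, and $[\Z_p]=\partial(1-\sigma^{-1}e_I)$. A generator of $\cP_0$ reduces to a normal basis generator of each residue field, so $\cP_0/\cP_1\simeq\mathbb F_q\llbracket\cG/I\rrbracket\simeq(\Lambda e_I/p\Lambda e_I)^{f_K}$. As $q-\sigma$ is a unit of $\Lambda$, it follows that
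\[
 \partial(1-q^{-1}\sigma e_I)=-[\Lambda e_I/q\Lambda e_I]=-[\cP_0/\cP_1].
\]
Hence $M_{L_\infty/K}=-[\cP_0/\cP_1]-[\Z_p]$, which proves \eqref{eqn:euler}.

By Propositions \ref{prop:gauss} and \ref{prop:resolvent}, $\tau_0(\chi)$ and $\cN_{\cP_0}(\chi)$ have the same valuation for every $\chi$. So Lemmas \ref{lem:invariant} and \ref{lem:constant}(2) show that $f_{\cP_0}$ lies in $\Hom^\ast(R_p(\cG),\Lambda^c(\Gamma_K)^\times)$. By Proposition \ref{prop:units} there is an $x\in\Lambda^\times$ with $\Det(x)=f_{\cP_0}$. Put
\[
 \zeta = x\cdot A\cdot(u')^{-1}\in K_1(\cQ^c).
\]
Then $\Det(\zeta)=\tau_{L_\infty/K}$ by the definition of $f_{\cP_0}$, and $\partial(\zeta)=\partial(A)-U'_{L_\infty/K}$ is the required class by \eqref{eqn:euler}.
\end{proof}

\begin{remark}\label{rem:finite}
Taking constant terms in $\Det(x)=f_{\cP_0}$ gives a unit $x_n$ of $\Z_p[G_n]$ with
\[
 \tau_0(\chi)\,u(\chi)/\cN_{\cP_0}(\chi)=\det_\chi(x_n)
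\]
for all characters $\chi$ of $G_n$. Up to the unit $1-e_I-\sigma e_I$, this is the statement that the proof in \cite{Ni} takes from \cite{Br} and \cite{Tay}.
\end{remark}

\section{Maximal orders}\label{sec:max}

We now allow wild ramification. The group $\Hom^\ast(R_p(\cG),\Lambda^c(\Gamma_K)^\times)$ corresponds to the central units of a maximal order in $\cQ$ (see \cite[Remark H]{RW}), which explains the name of the next result.

\begin{theorem}\label{thm:max}
Let $L/K$ be any finite Galois extension of $p$-adic fields. If $x\in K_1(\cQ^c(\cG))$ satisfies $\partial(x)=-C_{L_\infty/K}-U'_{L_\infty/K}+M_{L_\infty/K}$, then
\[
 f:=\Det(x)^{-1}\cdot\tau_{L_\infty/K}\in\Hom^\ast(R_p(\cG),\Lambda^c(\Gamma_K)^\times).
\]
\end{theorem}

\begin{proof}
We begin by constructing a lattice. The elements of $H$ induce the distinct $K$-embeddings of $L'$, so the tuples $(h(c))_{h\in H}$ with $c\in\cO_{L'}$ are Zariski dense. Choose $c$ such that $z=\sum_h h(c)h^{-1}$ is invertible in $\Q_p^c[H]$. Writing the elements of $G_n$ as $h\gamma$ with $h\in H$ and $\gamma\in\Gamma_n$, we get $\br_\iota(cb_n)=\nu_{\iota,n}\,\iota(z)$. Thus $\alpha_\iota(cb_n)=\nu_{\iota,n}\,\iota(z)\,\nu_{\iota,n}^{-1}$ has an inverse with denominators bounded independently of $n$, and $\alpha_\iota(cb)$ is a unit of $\Q_p^c\otimes\Lambda$. As $\alpha_\infty$ is an isomorphism, the elements $p^2w_kcb$ are a basis of a lattice contained in $p^2\cP_0$.

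Let $\cL\subseteq p^2\cP_0$ be any lattice. The map $\partial\colon K_1(\cQ)\to K_0(\Lambda,\cQ)$ is surjective \cite[Corollary 3.8]{Wi}, so $M_{L_\infty/K}-[D_\cL]=\partial(y)$ for some $y\in K_1(\cQ)$. By Lemma \ref{lem:cone} we may adjust $y$ by an element of $K_1(\Lambda)$ so that $x=yA_\cL(u')^{-1}$. Over $\Lambda[1/p]$ the complex $D_\cL$ becomes $\Q_p[-1]$, the element $1-q^{-1}\sigma e_I$ is a unit, and the cokernel of $1-\sigma^{-1}e_I$ is $\Q_p$. Hence $\partial(y)$ vanishes in $K_0(\Lambda[1/p],\cQ)$, and $y$ comes from $K_1(\Lambda[1/p])$. With Lemma \ref{lem:invariant} we conclude that
\[
 f=f_\cL\cdot\Det(y)^{-1}\in\Hom^\ast(R_p(\cG),\cB^\times).
\]
By Lemma \ref{lem:constant}(2) it remains to show that $\mu(\chi):=v(\aug(f(\chi)))$ vanishes. Note that $\mu$ is additive and constant on Galois orbits.

Extend $v$ to $\cQ^c(\Gamma_K)$ by taking the least valuation of the coefficients of a power series. On $\cB^\times$ this agrees with $v\circ\aug$. For $\xi\in K_1(\cQ)$ the number $v_\chi(\partial(\xi)):=v(\Det(\xi)(\chi))$ depends only on $\partial(\xi)$. The definition of the correction term gives $v_\chi(M_{L_\infty/K})=-f_K\dim V_\chi^I$. So for every character $\chi$ we have
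\begin{equation}\label{eqn:mu}
 \mu(\chi)=v(\tau_0(\chi))+f_K\dim V_\chi^I-v(\cN_\cL(\chi))+v_\chi([D_\cL]).
\end{equation}
The left hand side does not involve $\cL$, and the right hand side depends on no other choice. Thus $\mu$ depends only on $L_\infty/K$.

We claim that $\mu$ is invariant under induction from open subgroups and under inflation from quotients by finite normal subgroups. The first two terms in \eqref{eqn:mu} depend only on $\ind_K^{\Q_p}\chi$, the second being the dimension of its inertia invariants. If we pass to an open subgroup $\cU$, then $\cL$, $D_\cL$ and the map $\br$ stay the same and are merely viewed over a smaller group ring. The determinant of a restricted map at a character $\lambda$ of $\cU$ is the determinant of the original map at $\ind_\cU^\cG\lambda$ (see \cite[\S3]{RW}). This settles induction. If $N$ is a finite normal subgroup, then $\cL^N=\Tr_N(\cL)$ is a lattice for $L_\infty^N$, and its matrix of resolvends is the image of $B_n$. The dual of the Hochschild--Serre isomorphism identifies $\Lambda(\cG/N)\otimes^{\mathbb L}_\Lambda C^\bullet$ with the complex for $L_\infty^N$, and the resulting map on $H^0$ is the norm. Since $\exp$ turns traces into norms, $\Lambda(\cG/N)\otimes^{\mathbb L}_\Lambda D_\cL\simeq D_{\cL^N}$. This settles inflation.

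By Brauer induction we may now assume that $\chi$ is linear. Write $\chi=\lambda\psi$, where $\lambda$ has order prime to $p$ and $\psi$ has order $p^k$. If $k\ge1$, then the characters $\lambda\psi^i$ with $i\in(\Z/p^k\Z)^\times$ are Galois conjugates of $\chi$, and their sum is
\[
 \ind_{\ker\psi}^{\cG}(\lambda|_{\ker\psi})-\ind_{\ker\psi^p}^{\cG}(\lambda|_{\ker\psi^p}).
\]
So we may assume that $\chi$ has order prime to $p$. Then $\chi$ is inflated from the quotient of $\cG$ by wild inertia, and Theorem \ref{thm:tame} gives $\mu(\chi)=0$.
\end{proof}

\end{document}
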